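\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{conj}{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rmk}{Remark}

\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\tr}{tr}

\title{Lanterns and Rooks:\\ Median eigenvalues beyond $\sqrt{d-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We disprove the conjecture of Acharya, Jiang and Zhang that, for every real $d\ge 2$, the median eigenvalues of a graph of average degree at most $d$ are at most $\sqrt{d-1}$ in absolute value. It fails for a connected graph with $16$ vertices and $39$ edges. Moreover, we determine the correct bound on a whole interval: for every $d\in[\frac{63}{13},5]$, the largest absolute value of a median eigenvalue is exactly $2$. We also show that the bound of Mohar and Tayfeh-Rezaie for bipartite graphs does not extend to all graphs.

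\vspace{0.2cm}
\noindent{\bf Keywords:} Spectral graph theory; Median eigenvalues; HL-index; Average degree; Eigenvalue $-2$; Exceptional graphs
\end{abstract}

\section{Introduction}

The median eigenvalues of a graph are those in the middle of its spectrum. If the adjacency matrix of a finite simple graph $\Gamma$ on $N$ vertices has eigenvalues $\lambda_1\ge\dots\ge\lambda_N$, they are $\lambda_h$ and $\lambda_\ell$, where
\[
h=\left\lfloor\frac{N+1}{2}\right\rfloor,\qquad \ell=\left\lceil\frac{N+1}{2}\right\rceil .
\]
Interest in them comes from H\"uckel theory, where they represent the energies of the highest occupied and the lowest unoccupied orbitals of a molecule. This led Fowler and Pisanski \cite{FP} to introduce the \emph{HL-index}
\[
R(\Gamma):=\max\{|\lambda_h|,|\lambda_\ell|\}.
\]
For a bipartite graph, $R(\Gamma)$ is the distance from $0$ to the spectrum.

For graphs of maximum degree at most $3$, the HL-index is well understood. Mohar \cite{Mohar} proved that it is at most $\sqrt2$. Acharya, Jeter and Jiang \cite{AJJ} improved this to $1$ for every connected such graph other than the Heawood graph, which is the incidence graph of the Fano plane. Projective planes are also extremal among bipartite graphs of any maximum degree $\Delta\ge3$. Mohar and Tayfeh-Rezaie \cite{MT} showed that a connected graph of this kind satisfies $R(\Gamma)\le\sqrt{\Delta-2}$, unless it is the incidence graph of a projective plane of order $\Delta-1$, in which case $R(\Gamma)=\sqrt{\Delta-1}$.

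Mohar's problem of bounding the HL-index of arbitrary graphs of maximum degree $\Delta$ was recently solved, for all but finitely many $\Delta$, by Acharya, Jiang and Zhang \cite{AJZ}. They proved that $\lambda_h\le\sqrt{\Delta-1}$ for all $\Delta\ge3$, and that $\lambda_\ell\ge-\sqrt{\Delta-1}$ if $\Gamma$ is triangle-free, if $\Delta-1$ is a perfect square, or if $\Delta\ge75$. Further bounds for special classes of graphs are given in \cite{CWZ}.

The second moment of the spectrum is the average degree, and so it is natural to ask whether this can replace the maximum degree. If the average degree is at most $d$, then $R(\Gamma)\le\sqrt d$ \cite[Corollary 6.3]{AJZ}, and the following sharpening was proposed.

\begin{conj}[{\cite[Conjecture 6.4]{AJZ}}]
For every real $d\ge2$, every graph $\Gamma$ of average degree at most $d$ satisfies $R(\Gamma)\le\sqrt{d-1}$.
\end{conj}

In this paper we show that the conjecture is false, even for connected graphs. For all $d\in[\frac{63}{13},5]$ the optimal bound is the constant $2$, and it is attained by graphs in which $-2$ makes up half of the spectrum. Our examples belong to the theory of graphs with smallest eigenvalue $-2$ \cite{CGSS,CRS}, and the connected one comes from the root system $E_8$. We describe this relation in Section \ref{sec:main}.

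\section{Main result}\label{sec:main}

Throughout, $\Gamma=(V,E)$ is a finite simple graph on $N\ge1$ vertices, with average degree $\bar d:=2|E|/N$. Its adjacency matrix $A$ acts on functions $f:V\to\mathbb R$ by
\[
Af(v)=\sum_{w\sim v}f(w).
\]
For real $d\ge2$, we let
\[
\widehat R(d):=\sup\{R(\Gamma):\Gamma\text{ has average degree at most }d\},
\]
so that the conjecture reads $\widehat R(d)\le\sqrt{d-1}$. We need three kinds of graphs. The first consists of a tetrahedron and a triangular prism, linked through six further vertices.

\begin{definition}[Lantern graph]
Let $\mathcal P=\{12|34,\ 13|24,\ 14|23\}$ be the set of partitions of $\{1,2,3,4\}$ into two pairs. For an unordered pair $ij$, let $p(ij)\in\mathcal P$ be the partition that contains it. The \emph{lantern graph} $\Lambda$ has the $16$ vertices
\[
z_i\quad(1\le i\le4),\qquad w_{ij}=w_{ji}\quad(1\le i<j\le4),\qquad u_p,\ v_p\quad(p\in\mathcal P),
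\]
and the following $39$ edges:
\begin{itemize}
\item the $6$ edges $z_iz_j$;
\item the $12$ edges joining each $w_{ij}$ to $z_i$ and $z_j$;
\item the $12$ edges joining each $w_{ij}$ to $u_{p(ij)}$ and $v_{p(ij)}$;
\item the $9$ edges $u_pv_p$, $u_pu_q$ and $v_pv_q$, for $p\ne q$.
\end{itemize}
\end{definition}

The graph $\Lambda$ is connected. The vertices $z_i$ have degree $6$, the vertices $w_{ij}$ have degree $4$, and the vertices $u_p,v_p$ have degree $5$.

\begin{definition}[Rook's graph]
For $a,b\ge2$, the \emph{rook's graph} $K_a\square K_b$ has vertex set $\{1,\dots,a\}\times\{1,\dots,b\}$. Two vertices are adjacent if they agree in exactly one coordinate.
\end{definition}

\begin{definition}[Petersen graph]
The vertices of the \emph{Petersen graph} are the ten $2$-element subsets of $\{1,\dots,5\}$. Two vertices are adjacent if they are disjoint.
\end{definition}

\begin{rmk}\label{rmk:classical}
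The spectra of the last two graphs are classical \cite{BH}, and we only need their eigenfunctions for $-2$.
\begin{enumerate}
\item The rook's graph is $(a+b-2)$-regular. If all row sums and all column sums of $f$ vanish, then $Af=-2f$. These functions form a space of dimension $(a-1)(b-1)$.
\item The Petersen graph is $3$-regular. If $g(1)+\dots+g(5)=0$, then $f(\{i,j\}):=g(i)+g(j)$ satisfies $Af=-2f$. These functions form a space of dimension $4$.
\end{enumerate}
\end{rmk}

We can now state our main result.

\begin{theo}\label{thm:main}
For every real $d\in[\frac{63}{13},5]$,
\[
\widehat R(d)=2 .
\]
In particular, $\widehat R(d)>\sqrt{d-1}$ for $\frac{63}{13}\le d<5$. The value $R(\Gamma)=2$ is attained
\begin{enumerate}[(i)]
\item by the lantern graph, which is connected and has average degree $\frac{39}{8}$;
\item by the disjoint union of the Petersen graph and $K_4\square K_4$, which has average degree $\frac{63}{13}$;
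\item for each $d\in(\frac{63}{13},5]$, by graphs of average degree at most $d$ and of every sufficiently large order.
\end{enumerate}
\end{theo}

Hence the conjecture cannot be repaired by assuming that the graph is connected, nor by assuming that it is large. Also, a bound $R(\Gamma)\le\sqrt{d-c}$ that is valid for all $d\ge2$ must have $c\le\frac{11}{13}$.

The connected example cannot be built in the usual way. Given a graph $H$ and an integer $a_i\ge0$ for each vertex $i$ of $H$, take orthonormal vectors $e_i$ and $e_{i,k}$, for $1\le k\le a_i$. The vectors
\begin{equation}\label{eq:roots}
e_i+e_j\quad(ij\in E(H)),\qquad e_i\pm e_{i,k}\quad(1\le k\le a_i)
\end{equation}
have Gram matrix $A+2\id$, where $A$ is the adjacency matrix of a graph, called a \emph{generalized line graph}. If all $a_i$ vanish, it is the line graph of $H$. For instance, $K_a\square K_b$ is the line graph of $K_{a,b}$.

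\begin{theo}\label{thm:line}
If $\Gamma$ is a connected generalized line graph with $\lambda_\ell=-2$, then $\bar d\ge5$. Equality holds if and only if $\Gamma=K_3\square K_4$.
\end{theo}

\begin{rmk}
Cameron, Goethals, Seidel and Shult \cite{CGSS} proved that, if $\Gamma$ is connected and $\lambda_N\ge-2$, then either $\Gamma$ is a generalized line graph, or $A+2\id$ is the Gram matrix of a set of roots of $E_8$. The finitely many graphs that satisfy only the second alternative are called \emph{exceptional}, and they are described in \cite{CRS}. By Theorem \ref{thm:line}, every connected graph with $\lambda_\ell=\lambda_N=-2$ and $\bar d<5$ is exceptional. In particular, so is the lantern graph.
\end{rmk}

\begin{rmk}
The graph $K_3\square K_4$ is connected and $5$-regular, it is not bipartite, and its HL-index is $2=\sqrt{\Delta-1}$. Thus incidence graphs of projective planes are not the only connected graphs that attain $\sqrt{\Delta-1}$. The theorem of Mohar and Tayfeh-Rezaie, which for $\Delta=3$ extends to all graphs \cite{AJJ}, has no such extension for $\Delta=5$.
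\end{rmk}

Large connected graphs come arbitrarily close to the conjectured bound.

\begin{prop}\label{prop:large}
For infinitely many $N$, there is a connected graph on $N$ vertices with $\bar d=5+\frac6N$ and $\lambda_\ell\le-2$.
\end{prop}

We do not know whether there are infinitely many connected counterexamples. Our results also leave open whether the conjecture holds for all sufficiently large real $d$, and they do not contradict the bound $\sqrt{\Delta-1}$ in terms of the maximum degree.

All our lower bounds rest on the following form of the min-max principle.

\begin{lemma}\label{lemma:test}
Suppose that there is a space $U$ of functions on $V$ such that $\dim U\ge N/2$ and
\begin{equation}\label{eq:test}
\sum_{vw\in E}f(v)f(w)\le-\sum_{v\in V}f(v)^2\qquad\text{for all }f\in U.
\end{equation}
Then $\lambda_\ell\le-2$. In particular, this holds if $-2$ is an eigenvalue of multiplicity at least $N/2$.
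\end{lemma}

\begin{proof}
Inequality \eqref{eq:test} says that $\langle f,Af\rangle\le-2\langle f,f\rangle$ on $U$. By the min-max principle, at least $\lceil N/2\rceil$ eigenvalues are at most $-2$. The claim follows since $N-\lceil N/2\rceil+1=\ell$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We prove that $\widehat R(5)\le2$ in Section \ref{sec:upper}, and we complete the proof of Theorem \ref{thm:main} in Section \ref{sec:optimal}. Theorem \ref{thm:line} is proved in Section \ref{sec:line}.

\subsection{Upper bound}\label{sec:upper}

The next statement is the average degree form of the perfect square case in \cite{AJZ}. Its proof combines the first two moments of the spectrum with the integrality of a product of eigenvalues. Arguments of this type are classical and go back to McClelland's bounds on graph energy \cite{McC}.

\begin{lemma}\label{lemma:upper}
Let $\theta\ge1$ be an integer. If $\bar d\le\theta^2+1$, then $R(\Gamma)\le\theta$.
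\end{lemma}

\begin{proof}
Assume that $R(\Gamma)>\theta$. Then $\lambda_\ell<-\theta$ or $\lambda_h>\theta$. We let $M:=\theta\id+A$ in the first case and $M:=\theta\id-A$ otherwise. Then $M$ is a symmetric integer matrix with at least $N/2$ negative eigenvalues, and
\[
\tr M=\theta N,\qquad \tr M^2=(\bar d+\theta^2)N .
\]
Let $M$ have $pN$ negative eigenvalues, with mean $-x$, and $qN$ positive eigenvalues, with mean $y$. Since $\tr M>0$,
\begin{equation}\label{eq:pq}
0<q\le\tfrac12\le p,\qquad qy-px=\theta .
\end{equation}
In particular,
\begin{equation}\label{eq:diff}
y-x\ge\frac{\theta}{q}\qquad\text{and}\qquad y>1 .
\end{equation}
Up to sign, the product of the non-zero eigenvalues of $M$ is the lowest non-zero coefficient of its characteristic polynomial. Its absolute value is therefore at least $1$. The inequality between the arithmetic and geometric means now gives $x^py^q\ge1$. Since $y>1$ and $q\le p$, it follows that
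\begin{equation}\label{eq:prod}
xy\ge1 .
\end{equation}
By the Cauchy--Schwarz inequality and \eqref{eq:pq}--\eqref{eq:prod},
\begin{align*}
\bar d+\theta^2&\ge px^2+qy^2\\
&=(qy-px)(y-x)+(p+q)xy\\
&\ge\frac{\theta^2}{q}+q+\frac12\\
&\ge2\theta^2+1,
\end{align*}
where the last step uses that $q\mapsto\theta^2/q+q$ is strictly decreasing on $(0,\frac12]$.

As $\bar d\le\theta^2+1$, equality holds throughout. Hence $p=q=\frac12$, $y-x=2\theta$, $xy=1$, and the only eigenvalues of $M$ are $-x$ and $y$. Thus $M^2-2\theta M-\id=0$, that is,
\[
A^2=(\theta^2+1)\id .
\]
The diagonal entries show that every vertex has degree $\theta^2+1\ge2$. The off-diagonal entries show that no two vertices have a common neighbor. This is a contradiction.
\end{proof}

\subsection{Optimal cases}\label{sec:optimal}

\subsubsection{The connected example}

\begin{prop}\label{prop:lantern}
The eigenvalues of the lantern graph are
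\[
5,\quad 3,\quad 2\ \text{(twice)},\quad 1\ \text{(four times)},\quad -2\ \text{(eight times)}.
\]
\end{prop}

\begin{proof}
We construct a basis of eigenfunctions. In each family, $f$ vanishes at the vertices that are not mentioned.

\begin{enumerate}[{Family} 1:]
\item Given $g:\mathcal P\to\mathbb R$, let $f(u_p):=g(p)$ and $f(v_p):=-g(p)$. Then $Af$ vanishes at every $z_i$ and every $w_{ij}$, and
\[
Af(u_p)=-Af(v_p)=\sum_{q\in\mathcal P}g(q)-2g(p).
\]
A constant $g$ gives the eigenvalue $1$. The functions $g$ with sum zero give the eigenvalue $-2$ twice.

\item Given $g:\mathcal P\to\mathbb R$ with sum zero and $\epsilon\in\{1,-1\}$, let
\[
f(u_p):=f(v_p):=g(p),\qquad f(w_{ij}):=\epsilon\, g(p(ij)).
\]
For fixed $i$, the partitions $p(ij)$ with $j\ne i$ run through $\mathcal P$, so that $Af(z_i)=0$. Moreover,
\begin{align*}
Af(w_{ij})&=2g(p(ij)),\\
Af(u_p)=Af(v_p)&=-g(p)+g(p)+2\epsilon\, g(p).
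\end{align*}
Hence $Af=2\epsilon f$, and we obtain each of the eigenvalues $2$ and $-2$ twice.

\item Given real numbers $c_1,\dots,c_4$ with sum zero and $\lambda\in\{1,-2\}$, let
\[
f(z_i):=\lambda c_i,\qquad f(w_{ij}):=c_i+c_j .
\]
Then $Af(u_p)=Af(v_p)=c_1+c_2+c_3+c_4=0$, and
\begin{align*}
Af(w_{ij})&=\lambda(c_i+c_j),\\
Af(z_i)&=-\lambda c_i+2c_i=\lambda^2c_i .
\end{align*}
Hence $Af=\lambda f$, and we obtain each of the eigenvalues $1$ and $-2$ three times.

\item Let $f$ take the value $\alpha$ at all $u_p$ and $v_p$, the value $\beta$ at all $w_{ij}$, and the value $\gamma$ at all $z_i$. On these functions, $A$ acts by
\[
(\alpha,\beta,\gamma)\mapsto(3\alpha+2\beta,\ 2\alpha+2\gamma,\ 3\beta+3\gamma).
\]
The triples $(2,2,3)$, $(1,0,-1)$ and $(2,-5,3)$ give the eigenvalues $5$, $3$ and $-2$, respectively.
\end{enumerate}

The four families are mutually orthogonal. Indeed, the first is odd under the automorphism that exchanges $u_p$ and $v_p$ for all $p$, while the others are even. The functions in the second and third families have sum zero on each of the three vertex classes that appear in the fourth. Finally, the second and third families overlap only at the vertices $w_{ij}$. There the former take equal values, and the latter opposite values, on complementary pairs.

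We have thus found $3+4+6+3=16$ linearly independent eigenfunctions. Of these, $2+2+3+1=8$ belong to the eigenvalue $-2$.
\end{proof}

\subsubsection{Smaller average degree and larger order}

In the Petersen graph, the multiplicity of $-2$ is one less than half the order, and in $K_4\square K_4$ it is one more. The two deviations cancel in the disjoint union, whose average degree is below $5$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lemma:upper} with $\theta=2$, every graph of average degree at most $5$ has $R(\Gamma)\le2$. It is therefore enough to check that $\lambda_\ell\le-2$ in each of the cases (i)--(iii).

\begin{enumerate}[(i)]
\item The lantern graph has $N=16$, $\ell=9$ and $\bar d=\frac{78}{16}=\frac{39}{8}$. By Proposition \ref{prop:lantern}, $\lambda_9=-2$.

\item The union has $N=10+16=26$ and
\[
\bar d=\frac{10\cdot3+16\cdot6}{26}=\frac{63}{13}.
\]
By Remark \ref{rmk:classical}, the multiplicity of $-2$ is at least $4+9=13=N/2$. Hence Lemma \ref{lemma:test} applies.

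\item Given $N\ge208$, write $N=26t+208+j$ with integers $t\ge0$ and $0\le j\le25$. Take the disjoint union of $t$ Petersen graphs, $t+13$ copies of $K_4\square K_4$ and $j$ isolated vertices. This graph has $N$ vertices, and the multiplicity of $-2$ is at least
\[
4t+9(t+13)=13t+117\ge N/2 .
\]
Hence Lemma \ref{lemma:test} applies. The average degree is $(126t+1248)/N$, which tends to $\frac{63}{13}$ as $N\to\infty$.
\end{enumerate}

By (ii) and Lemma \ref{lemma:upper}, for $\frac{63}{13}\le d\le5$ we have
\[
2\le\widehat R\left(\tfrac{63}{13}\right)\le\widehat R(d)\le\widehat R(5)\le2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:large}]
Take $t$ disjoint lantern graphs, together with one copy of $K_4\square K_4$ and one copy of $K_3\square K_3$. Add a new vertex, and join it to one vertex in each of these $t+2$ components. The resulting graph is connected, it has $N=16t+26$ vertices, and
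\[
2|E|=78t+96+36+2(t+2)=5N+6 .
\]
Extend the eigenfunctions for $-2$ of the $t+2$ components by zero. They span a space $U$ of dimension $8t+9+4=N/2$. All functions in $U$ vanish at the new vertex, so the new edges contribute nothing to the left-hand side of \eqref{eq:test}. Hence \eqref{eq:test} holds with equality, and Lemma \ref{lemma:test} gives $\lambda_\ell\le-2$.
\end{proof}

\subsection{Generalized line graphs}\label{sec:line}

\begin{proof}[Proof of Theorem \ref{thm:line}]
Let $\Gamma$ be given by the vectors \eqref{eq:roots}. Since $\Gamma$ is connected, we may assume that $H$ is connected. Let $n$ be the order of $H$, and let $r$ be the rank of $A+2\id$. This matrix is positive semidefinite, so the assumption $\lambda_\ell=-2$ means that
\begin{equation}\label{eq:rank}
N\ge2r .
\end{equation}

A vector $\sum_ix_ie_i+\sum_{i,k}x_{i,k}e_{i,k}$ is orthogonal to all the vectors \eqref{eq:roots} if and only if every $x_{i,k}$ vanishes, $x_i=0$ whenever $a_i>0$, and $x_i=-x_j$ for every edge $ij$ of $H$. Therefore $r=n-1$ if $H$ is bipartite and all $a_i$ vanish, and $r=\sum_i(1+a_i)$ otherwise.

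Now let $t_i:=\deg_H(i)+2a_i$ be the number of vectors in \eqref{eq:roots} that involve $e_i$. The corresponding vertices are pairwise adjacent, except for $a_i$ pairs, and every edge of $\Gamma$ arises in this way from exactly one $i$. Hence
\begin{equation}\label{eq:count}
N=\sum_i\left(\frac{t_i}{2}+a_i\right),\qquad 2|E|=\sum_i\bigl(t_i(t_i-1)-2a_i\bigr).
\end{equation}
We consider two cases.

\begin{enumerate}[{Case} 1:]
\item $r=\sum_i(1+a_i)$.

By \eqref{eq:rank} and \eqref{eq:count},
\[
2|E|-5N\ge2|E|-14N+18r=\sum_i\bigl((t_i-4)^2+2+2a_i\bigr)>0 ,
\]
so that $\bar d>5$.

\item $r=n-1$.

Here $\Gamma$ is the line graph of the bipartite graph $H$. By \eqref{eq:rank}, $H$ has $N\ge2n-2$ edges.

If $n\ge8$, then \eqref{eq:count} and the Cauchy--Schwarz inequality give
\[
\bar d=\frac1N\sum_it_i^2-2\ge\frac{4N}{n}-2\ge6-\frac8n\ge5 .
\]
Equality throughout would force $n=8$, $N=14$ and $t_i=\frac72$ for all $i$, which is impossible. Hence $\bar d>5$.

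If $2\le n\le7$, we use that a bipartite graph on $n$ vertices has at most $\lfloor n^2/4\rfloor$ edges. The inequality $\lfloor n^2/4\rfloor\ge2n-2$ then forces $n=7$ and $H=K_{3,4}$. Thus $\Gamma=K_3\square K_4$ and $\bar d=5$.
\end{enumerate}

Conversely, $K_3\square K_4$ has $12$ vertices, and its smallest eigenvalue $-2$ has multiplicity $6$. Therefore it satisfies $\lambda_\ell=-2$.
\end{proof}

\end{document}
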